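\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Round-Robin at Double Speed:\\ A Short Proof of the Fairness of Approximate Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Round-Robin can be manipulated, yet its equilibria are approximately fair according to the agents' true values. Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser proved that every $\alpha$-approximate pure Nash equilibrium is $\alpha/3$-envy-free up to one good ($\alpha/3$-EF1) for submodular agents, and $\alpha/2$-EF1 for subadditive cancelable agents. We derive both guarantees from one observation that does not involve valuations: by changing her report, an agent can obtain every second good of any other agent's bundle, once the first good of that bundle is set aside. The observation is proved by a short induction. It gives $\alpha/2$-EF1 for \emph{all} monotone subadditive valuation functions, a factor that is best possible already for submodular ones.
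\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute indivisible goods among agents who value them differently. Since envy cannot always be avoided, a standard goal is \emph{envy-freeness up to one good} (EF1)~\cite{LMMS04,Budish11}. If the agents are strategic and there are no payments, this goal conflicts with truthfulness, even for two additive agents~\cite{ABCM17}. One may then ask, as proposed in~\cite{ABFLLR21}, for a mechanism whose \emph{equilibria} are fair according to the true values. The main example is Round-Robin, where each agent submits a ranking of the goods and the agents take turns receiving their highest-ranked remaining good.

Amanatidis, Birmpas, Lazos, Leonardi, and Reiffenh\"auser~\cite{ABLLR} carried this program beyond additive valuations. Their main result is that, for any number of agents, every $\alpha$-approximate pure Nash equilibrium (PNE) of Round-Robin is
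\begin{itemize}
\item $\alpha/3$-EF1 if the valuation functions are submodular~\cite[Theorem~4.4]{ABLLR}, and
\item $\alpha/2$-EF1 if they are subadditive and cancelable~\cite[Theorem~4.5]{ABLLR}.\footnote{Statement numbers refer to the arXiv version of~\cite{ABLLR}.}
\end{itemize}
They showed that the first factor cannot be raised above $\alpha/2$, and they left XOS and subadditive functions open.

The obstacle in proving such a result is that a deviation of one agent may change what everyone else picks for the rest of the run. We choose deviations for which these changes need not be tracked.

\subsection{Contribution and Technical Considerations}

Our results are the following. All proofs are self-contained.
\begin{itemize}
\item Every $\alpha$-approximate PNE is $\alpha/2$-EF1 for subadditive agents (Theorem~\ref{thm:main}). This contains both statements above. It also closes the gap between $\alpha/3$ and $\alpha/2$ for submodular agents and removes the cancelability assumption. The short proof of this theorem is our main contribution.
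\item To complete the picture, we give streamlined versions of the existence proofs of~\cite{ABLLR} (Theorem~\ref{thm:exist}) and of their tight example (Proposition~\ref{prop:tight}). Neither is used for Theorem~\ref{thm:main}, so the reader may skip Section~\ref{sec:exist}.
\end{itemize}

The idea is to list the goods in the order in which they are allocated at equilibrium. In any other run, if some final segment of this list is untouched, then an agent who kept her report will not reach into it beyond her own first good there. So a whole round of such agents uses up at most one further round of the list. A deviating agent who moves down the list at \emph{two} rounds per turn stays ahead of them. She can therefore collect the 2nd, 4th, 6th, \dots\ goods of another agent with one report, and the 3rd, 5th, 7th, \dots\ goods with another. By subadditivity, one of these two sets has at least half the value of their union.

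We know of two earlier arguments for any number of agents. The proof in~\cite{ABLLR} considers a greedy deviation of the envious agent. It bounds by induction the number of goods on which the two runs differ, deduces how fast the envied bundle can disappear, splits that bundle in two, and reorders each half to match it against the greedy picks. It ends with a separate estimate for each valuation class, one of which needs a further lemma on cancelable functions. Recently, Amanatidis, Aziz, Birmpas, Fusco, Leonardi, and Reiffenh\"auser~\cite[Proposition~3]{AABFLR26} gave a direct proof for additive valuations. They use a potential function with a decreasing threshold and analyze its change at each kind of turn. Our proof has no count of differing goods, no potential function, and no greedy choice or reordering. The valuation appears only in its last line.

Some of our ingredients come from earlier work. A split of the envied bundle by parity is used in~\cite{ABLLR}, as an accounting device within a single deviation. A deviation aimed at the envied bundle is used in~\cite{AABFLR26}. Fact~\ref{fact:step} is the familiar step behind monotonicity properties of picking sequences; see, e.g., \cite{CSS21} and~\cite[Lemma~1]{AABFLR26}. What is new, as far as we know, is to compare two runs at \emph{different speeds}, which shows that each half of the bundle can actually be obtained.

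\subsection{Further Related Work}

Aziz, Goldberg, and Walsh~\cite{AGW17} introduced the bluff profile and showed that it is a PNE for additive agents. For such agents, computing a best response is NP-hard~\cite{ABLM17}, while a truthful report secures half of its value~\cite{XL20}. The claim in~\cite{ABFLLR21} that all exact PNE are EF1 for additive agents was corrected in~\cite{AABFLR26}: with an unrestricted number of agents, no factor above $2/3$ is possible. Subadditive agents have been studied in the extensive-form version of Round-Robin~\cite{GHT26}, which is a different game, and under Envy-Cycle-Elimination~\cite{ABR26}, where certain variants guarantee approximate EF1 to best-responding agents if there are at most three agents.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ goods. Agent $i$ has a valuation function $v_i:2^M\to\mathbb{R}_{\ge0}$. As in~\cite{ABLLR}, all valuation functions are \emph{normalized}, $v(\emptyset)=0$, and \emph{monotone}, $v(S)\le v(T)$ for $S\subseteq T$. We write $v(g\,|\,S)=v(S\cup\{g\})-v(S)$. A valuation function $v$ is
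\begin{itemize}
\item \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$;
\item \emph{submodular} if $v(g\,|\,T)\le v(g\,|\,S)$ whenever $S\subseteq T$ and $g\notin T$;
\item \emph{cancelable} if $v(S)\le v(T)$ implies $v(S\cup\{g\})\le v(T\cup\{g\})$ whenever $g\notin S\cup T$.
\end{itemize}
Submodular functions are subadditive: adding the goods of $T\setminus S$ one at a time, both to $S$ and to $\emptyset$, gives $v(S\cup T)-v(S)\le v(T\setminus S)\le v(T)$.

\subsection{Fairness Notions}

An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles, one for each agent.

\begin{definition}
An allocation is \emph{$\beta$-EF1} if for all $i,j\in N$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\beta\, v_i(A_j\setminus\{g\})$.
\end{definition}

\subsection{The Round-Robin Mechanism and Its Equilibria}

Each agent $i$ reports a total order $\succ_i$ on $M$, which need not be related to $v_i$. On the profile $\bm{\succ}=(\succ_1,\dots,\succ_n)$, Round-Robin runs for $m$ \emph{steps}. For an integer $t$, let $p(t)\in N$ be the agent with $p(t)\equiv t \pmod n$. Step $t$ is a \emph{turn} of agent $p(t)$: she receives the good she ranks highest among those still \emph{available}, i.e., not yet allocated. We do not need $n$ to divide $m$.

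\begin{definition}
Let $\alpha\in(0,1]$. A profile with resulting allocation $(A_1,\dots,A_n)$ is an \emph{$\alpha$-approximate PNE} if $v_i(A_i)\ge\alpha\, v_i(A'_i)$ for every agent $i$ and every bundle $A'_i$ that she can receive by changing only her own report. For $\alpha=1$ it is an \emph{exact PNE}.
\end{definition}

Once a profile is fixed, $h_t$ denotes the good allocated at step $t$ under that profile, and
\[
H_t=\{h_t,h_{t+1},\dots,h_m\},
\]
with $H_t=\emptyset$ for $t>m$. These names stay the same when we consider a deviation from the profile.

\section{Existence of approximate PNE}\label{sec:exist}

We first recall why equilibria exist for the classes studied in~\cite{ABLLR}. Let the agents pick in Round-Robin order, each taking an available good of largest marginal value with respect to her current bundle, with ties broken arbitrarily. In the \emph{bluff profile}~\cite{AGW17,ABLLR}, everyone reports the order in which the goods were picked. This common ranking is thus $h_1\succ h_2\succ\dots\succ h_m$. (For a cancelable function, a good of largest singleton value also has largest marginal value, so picking by singleton values is a special case.)

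\begin{theorem}[{\cite[Theorems~3.2 and~3.7]{ABLLR}}]\label{thm:exist}
The bluff profile is an exact PNE for cancelable agents and a $\frac12$-approximate PNE for submodular agents.
\end{theorem}

Fix an agent $i$. Let $X=\{x_1,\dots,x_k\}$ be her bundle under the bluff profile and $Y=\{y_1,\dots,y_k\}$ her bundle after a deviation, both listed according to the common ranking. The count in the next lemma is essentially that of~\cite[Claim~3.6]{ABLLR}. Listing $Y$ in this order lets it serve both valuation classes.

\begin{lemma}\label{lem:bluff}
For $1\le r\le k$ and $t=(r-1)n+i$, we have $x_r=h_t$ and $y_r\in H_t$.
\end{lemma}

\begin{proof}
Step $t$ is the $r$-th turn of agent $i$, so $x_r=h_t$. Suppose that $y_r\notin H_t$. Then $y_1,\dots,y_r$ all lie in $B=\{h_1,\dots,h_{t-1}\}$. In the deviating run, one of them is still available at step $t$, because agent $i$ has had only $r-1$ turns. The other agents rank $B$ first, so the $t-r$ goods they receive before step $t$ also lie in $B$. Hence $|B|\ge r+(t-r)=t$, a contradiction.
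\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $X_r=\{x_1,\dots,x_r\}$. By Lemma~\ref{lem:bluff}, $y_r$ was available when $x_r$ was picked greedily, so
\begin{equation}\label{eq:greedy}
v_i(X_{r-1}\cup\{y_r\})\le v_i(X_r).
\end{equation}

Suppose $v_i$ is cancelable. By the lemma, none of $y_{r+1},\dots,y_k$ lies in $X_r\cup\{y_r\}$. Adding them one at a time to both sets in~\eqref{eq:greedy} gives
\[
v_i(X_{r-1}\cup\{y_r,\dots,y_k\})\le v_i(X_r\cup\{y_{r+1},\dots,y_k\}).
\]
Chaining these inequalities for $r=1,\dots,k$ yields $v_i(Y)\le v_i(X)$.

If $v_i$ is submodular, the classical greedy estimate~\cite{FNW78} applies. Adding the goods of $Y$ to $X$ one at a time and then using~\eqref{eq:greedy}, we get
\[
v_i(Y)\le v_i(X\cup Y)\le v_i(X)+\sum_{r=1}^k v_i(y_r\,|\,X_{r-1})\le v_i(X)+\sum_{r=1}^k v_i(x_r\,|\,X_{r-1})=2v_i(X).\qedhere
\]
\end{proof}

\section{Fairness properties of PNE}\label{sec:fair}

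We now turn to the main theorem, which concerns all approximate equilibria.

\subsection{The Case of Subadditive Agents}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$. If the valuation functions are subadditive, then every $\alpha$-approximate PNE of Round-Robin yields an allocation that is $\frac{\alpha}{2}$-EF1 with respect to them. In particular, this holds for submodular functions and for subadditive cancelable functions.
\end{theorem}

Fix any profile $\bm{\succ}$, and with it the goods $h_t$ and the sets $H_t$. The following fact applies to \emph{any} turn of agent $p(t)$, not only to step $t$.

\begin{fact}\label{fact:step}
Consider a run in which agent $p(t)$ reports $\succ_{p(t)}$. If all of $H_t$ is available right before one of her turns, then all of $H_{t+1}$ is available right after it.
\end{fact}

\begin{proof}
We may assume that $t<m$. Under $\bm{\succ}$ she received $h_t$ out of $H_t$, so she ranks $h_t$ above every good of $H_{t+1}$. As $h_t$ is available, she receives none of these goods.
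\end{proof}

For $u\ge1$, let
\[
T_u=\{h_u,\ h_{u+2n},\ h_{u+4n},\ \dots\},
\]
where only indices up to $m$ are included.

\begin{lemma}\label{lem:double}
Let $i\in N$ and $u\ge i$. If agent $i$ ranks the goods $h_u,h_{u+2n},\dots$ of $T_u$ first, in this order, and the other agents keep their reports, then she receives all of $T_u$.
\end{lemma}

\begin{proof}
We show by induction that, for $s=u,u+2n,\dots$ up to $m$, all of $H_s$ is available at her successive turns, so that she receives $h_s$. The first $i-1$ steps are unchanged, so $H_i\supseteq H_u$ is available at her first turn.

Suppose that she has just received $h_s$, leaving $H_{s+1}$ available, and that $s+2n\le m$. Choose $t\in\{s+1,\dots,s+n\}$ with $t\equiv i+1\pmod n$. Then $H_t$ is available, and the other $n-1$ agents now move in the order $p(t),p(t+1),\dots,p(t+n-2)$. By Fact~\ref{fact:step}, applied to each of them, they leave $H_{t+n-1}$ available. This set contains $H_{s+2n}$, because $t\le s+n$. In particular the goods have not run out, so agent $i$ has another turn, and $H_{s+2n}$ is available at it.
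\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bm{\succ}$ be an $\alpha$-approximate PNE with allocation $(A_1,\dots,A_n)$, and let $i,j\in N$ with $A_j\neq\emptyset$. Since $A_j=\{h_j,h_{j+n},h_{j+2n},\dots\}$, we have
\[
A_j\setminus\{h_j\}=T_{j+n}\cup T_{j+2n}.
\]
As $j+n\ge i$, Lemma~\ref{lem:double} shows that each of these two sets is contained in a bundle that agent $i$ can receive by deviating. By subadditivity, monotonicity, and the equilibrium condition,
\[
v_i(A_j\setminus\{h_j\})\le v_i(T_{j+n})+v_i(T_{j+2n})\le\frac{2}{\alpha}\,v_i(A_i).\qedhere
\]
\end{proof}

The guarantee for agent $i$ uses only her own valuation function and her own equilibrium condition. Moreover, if $j>i$, no good has to be removed, since the lemma then applies to both parts of $A_j=T_j\cup T_{j+n}$.

\subsection{Tightness for Submodular Agents}

It was shown in~\cite[Proposition~4.8]{ABLLR} that no factor above $\alpha/2$ is possible. Here is a smaller instance built on the same idea.

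\begin{proposition}\label{prop:tight}
For every $\alpha\in(0,1]$, there is an instance with three submodular agents and an $\alpha$-approximate PNE whose allocation is not $\beta$-EF1 for any $\beta>\alpha/2$.
\end{proposition}

\begin{proof}
Let $M=\{g_1,\dots,g_7\}$, $v_1(S)=v_3(S)=|S|$, and
\[
v_2(S)=|S\cap\{g_1,g_2\}|+\max\big\{|S\cap\{g_3\}|,\ \alpha\,|S\cap\{g_4\}|\big\}.
\]
The function $v_2$ is the sum of an additive and a unit-demand function, so it is submodular. Agent~1 reports the order $g_1,g_2,\dots,g_7$, and agents 2 and~3 both report $g_4,g_5,g_6,g_7,g_1,g_2,g_3$. The bundles are $A_1=\{g_1,g_2,g_3\}$, $A_2=\{g_4,g_6\}$, and $A_3=\{g_5,g_7\}$.

Agents 1 and~3 are indifferent among all their reports. Agent~2 never receives $g_1$, so without $g_2$ her value is at most $1$. To receive $g_2$ she must take it at step~2. Then $g_4$ and $g_3$ go to the other agents at steps 3 and~4, and her value is $1$. Since $v_2(A_2)=\alpha$, the profile is an $\alpha$-approximate PNE. Finally, $v_2(A_1\setminus\{g\})=2$ for every $g\in A_1$.
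\end{proof}

\section{Discussion and Future Directions}

The fairness of Round-Robin at equilibrium follows from a covering property of the mechanism. Under any profile, every bundle minus its first good is covered by two bundles that any given agent could obtain by deviating. As a result, $\alpha/2$ is the exact worst-case EF1 factor for every class between submodular and subadditive functions, including XOS functions.

Several questions are not addressed by this argument. For additive agents, the best factor at exact equilibria remains between $1/2$ and $2/3$~\cite{AABFLR26}. Theorem~\ref{thm:main} does not say for which $\alpha$ approximate equilibria exist beyond cancelable and submodular functions. Finally, Lemma~\ref{lem:double} uses the fact that the agents move in the same order in every round, so it does not recover the extension in~\cite{AABFLR26}, for additive agents, to orders that change between rounds.

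\end{document}
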